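\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\type}{\mathrm{type}}

\begin{document}
\title{Dictionary Matching in Optimal Space With No Slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dictionary matching, a set $S$ of $d$ strings over an alphabet of size $\sigma$ is preprocessed so that all $\occ$ occurrences of its strings in a text $T$ can be listed quickly. Let $m$ be the number of states of the Aho-Corasick automaton of $S$, and let $N(m,d,\sigma)$ be the number of dictionaries with these parameters. Every index needs $\lfloor\log N(m,d,\sigma)\rfloor$ bits in the worst case, and the published bounds for query time $O(|T|+\occ)$ exceed this by $\Omega(m)$ bits. We give an index of $\log N(m,d,\sigma)+o(m)$ bits with worst-case query time $O(|T|+\occ)$, for every $d$ and every $\sigma\le m^{O(1)}$. The range includes $d=\Theta(m)$, where earlier indexes spend $\Omega(m)$ further bits on the structures that report occurrences. The index is built in expected linear time. For small alphabets we also reach a high-order entropy of the dictionary within $o(m)$ bits, again for every $d$.
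\end{abstract}

\section{Introduction}
The aim of a succinct index is to match the information content of its input up to lower order terms, while answering queries as fast as an uncompressed index. We achieve this for dictionary matching. The input is a set $S$ of $d$ nonempty strings (patterns) of total length $n$ over the alphabet $[0,\sigma)$. A query is a text $T$, and its answer lists the start, the end and the pattern identifier of each occurrence. Identifiers are numbers in $[0,d)$ assigned during construction.

The automaton of Aho and Corasick \cite{AC} has one state for each of the $m$ prefixes of the patterns. It takes $O(m\log m)$ bits and answers a query in time $O(|T|+\occ)$. Belazzougui \cite{B} kept this query time with
\[
m(\log\sigma+3.443+o(1))+d(3\log(n/d)+O(1))
\]
bits, and asked whether the term $3.443m$ can be removed. Our main result is an index of $\log N+o(m)$ bits with the same query and construction times, where $N=N(m,d,\sigma)$ counts the dictionaries with $d$ patterns and $m$ states. This is optimal up to the $o(m)$ term for all values of the parameters. In explicit terms:
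\begin{itemize}
\item whatever $d$ is, the index has at most $m(\log\sigma+2.11)+o(m)$ bits, and at most $3.96m+o(m)$ bits for $\sigma=4$;
\item for $d=o(m)$ it has $m\log\sigma+o(m)$ bits, which answers the question of \cite{B}.
\end{itemize}

Table~\ref{tab} lists the closest earlier work. Hon et al.\ \cite{HKSTV} compressed the edge labels to their $k$th order entropy $H_k$. Kosolobov and Sivukhin \cite{KS} sampled the failure transitions, which replaces $3.443$ by $1.443+\varepsilon$ at the price of a slowdown of $\varepsilon^{-1}\log\varepsilon^{-1}$. They also noted a lower bound of about $m(\log\sigma+1.443)$ bits for large alphabets. That bound counts tries with any number of leaves, so it does not constrain dictionaries with $d=o(m)$. Carfagna and Tosoni \cite{CT} refined the analysis with an entropy $H_k^{\mathrm{trie}}$ that includes the shape of the trie. All these indexes store terminal states and report transitions separately from the trie. When $d=\Theta(m)$ this alone costs $\Omega(m)$ bits, however cheaply the failure transitions are stored.

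\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Index & Space in bits, omitting $o(m)$\\
\hline
Belazzougui \cite{B} & $m(\log\sigma+3.443)+O(d\log(n/d))$\\
Hon et al.\ \cite{HKSTV}, as analysed in \cite{KS} & $m(H_k+3.443)+O(d\log(m/d))$\\
Kosolobov and Sivukhin \cite{KS} & $m(H_k+1.443+\varepsilon)+O(d\log(m/d))$\\
Carfagna and Tosoni \cite{CT} & $m(H_k^{\mathrm{trie}}+\varepsilon)+O(d\log(n/d))$\\
Theorem~\ref{main} & $\log N(m,d,\sigma)$\\
Theorem~\ref{compressed} (small alphabets) & $mH_k^{\type}$\\
\hline
\end{tabular}
\caption{Indexes with query time $O(|T|+\occ)$, for constant $\varepsilon>0$. The earlier entropy bounds assume $\sigma\le m^{1-\Omega(1)}$.}
\label{tab}
\end{table}

Our query algorithm keeps a list of the text positions whose match is still in progress. It needs help only where two neighbours in this list read the same letter successfully. On a large alphabet, either few edges of the trie allow this, so the help is cheap, or many do, and then the trie is compressible enough to pay for it. On a small alphabet we advance by blocks of letters instead.

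Several ingredients are borrowed. Naming trie nodes by fingerprints \cite{KR} is familiar from z-fast tries \cite{BBPV} and streaming dictionary matching \cite{CFPSS}. Advancing by blocks follows the suffix sampling of \cite{HLSTV} and is related to the sampling in \cite{KS}. Coding small subtrees against a probabilistic model follows \cite{MNSW}, and numbering children by rank goes back to \cite{J}.

In one respect we do worse than \cite{B}, whose queries need $O(1)$ words of working memory. Ours need $O(\min\{|T|,\ell\}+\log^2m)$ words, where $\ell$ is the length of the longest pattern. Section~\ref{queries} reduces this to $o(m)$ bits unless some state has more than $m/\log^4m$ suffixes that are states.

We use a word RAM with multiplication and division, whose words have $\Omega(\log m)$ bits and can hold a text position. We assume $2\le\sigma\le m^{O(1)}$. Since $n\le m^2$, this covers the range $\sigma\le n$ of \cite{B}. Logarithms are binary. Section~\ref{basic} collects the tools, Section~\ref{ds} proves the main theorem, and Section~\ref{comp} gives the compressed variant. Section~\ref{concl} lists what remains open.

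\section{Basic components}\label{basic}
We may assume that $m$ exceeds a suitable constant. Throughout,
\[
\lambda=\log\log m,\qquad \beta=\log\lambda,\qquad L=\lfloor\sqrt\lambda/10\rfloor,\qquad D=2^L .
\]
Note that $\log L=O(\beta)$, $\lambda/D=O(1/L)$ and $\beta^2/L=o(1)$. We use a constant number of lookup tables of $m^{1-\Omega(1)}$ bits without counting them each time.

\subsection{Indexable dictionaries and perfect hashing}
\begin{lemma}[\cite{RRR,FPS,HT}]\label{dict}
Let $K$ be a set of $t$ keys from a universe of size $U\le m^{O(1)}$. The following structures answer queries in constant time.
\begin{enumerate}
\item An indexable dictionary of $t\log(U/t)+O(t+\log m)$ bits tests membership in $K$ and returns the rank of a member.
\item A minimal perfect hash function of $O(t+\log m)$ bits maps $K$ bijectively to $[0,t)$.
\item If $U\le m$, the characteristic bit vector of $K$ supports access and rank in $\log\binom Ut+O(m\lambda/\log m)$ bits, and also in $O(U+\log m)$ bits.
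\end{enumerate}
Given $K$ in sorted order, the first two are built in expected time $O(t+\log^{O(1)}m)$ and the third in time $O(m)$.
\end{lemma}

\subsection{Compressed sequences}
A \emph{subdistribution} is a nonnegative function whose values sum to at most $1$. The next lemma is a variant of the scheme of Ferragina and Venturini \cite{FV}. It is proved in Appendix~\ref{app}, as are the two lemmas after it.

\begin{lemma}\label{seq}
Fix $0<\alpha<1$. Take a sequence of at most $m$ symbols of at most $\sqrt{\log m}$ bits each, cut into at most $2m^\alpha$ consecutive groups. In time $O(m)$ one can build a representation whose size, for every choice of subdistributions $\mu_g$, is at most
\[
\sum_g\ \sum_{z\text{ in group }g}\log\frac1{\mu_g(z)}+O\Big(\frac{m\lambda}{\sqrt{\log m}}\Big)
\]
bits. Given a group and an index in it, the representation returns the symbol in constant time. It also returns the total weight of all earlier symbols, for a constant number of fixed integer weight functions with values in $[0,\log m]$.
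\end{lemma}

\subsection{Lists with short jumps}
\begin{lemma}\label{list}
An initially empty list can support the following in constant amortized time: append an element, delete a given element, and find the element $j\le\lceil\log m\rceil$ places after a given one. It uses $O(1)$ words per element and $O(\log m)$ further words.
\end{lemma}

\subsection{Counting dictionaries}
Let $P$ be the set of prefixes of the patterns, including the empty string $\epsilon$, so that $|P|=m$. We view $P$ as a trie and call its elements \emph{states}. A state is \emph{terminal} if it is in $S$. The \emph{type} of a state $u$ is the pair $(b,A)$, where the bit $b$ tells whether $u$ is terminal and $A=\{c:uc\in P\}$. Let $m_{b,j}$ be the number of states with bit $b$ and $j$ children. Define a distribution on types and its cost by
\[
\pi(b,A)=\frac{m_{b,|A|}}{m\binom{\sigma}{|A|}},\qquad E=\sum_{u\in P}\log\frac1{\pi(\type(u))}.
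\]

\begin{lemma}\label{count}
\begin{enumerate}
\item $E\le\log N+O(\sqrt m\log m)$.
\item $(m-1)\log\sigma\le\log N$.
\item $\log N\le m\log\sigma+\min\{2.11m,\ O(d\log(2m/d))\}$, and $\log N\le3.96m$ if $\sigma=4$.
\end{enumerate}
\end{lemma}

It is therefore enough to reach either $E+o(m)$ or $(m-1)\log\sigma$ bits, and we may choose which according to the dictionary.

\section{The data structure}\label{ds}
We first describe a scanning procedure that replaces the failure and report transitions. We then represent the next transitions in three different cases.

\subsection{State representation}\label{states}
In this subsection and the next, the set of states is an arbitrary prefix-closed set $V$ of at most $m$ strings over an alphabet of size $m^{O(1)}$. Some nonempty states are \emph{flagged}. For $u\ne\epsilon$, let $\fail(u)$ be the longest proper suffix of $u$ in $V$.

\begin{definition}
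A state $uc$, where $u\neq\epsilon$ and $c$ is a letter, is a \emph{copy} if $\fail(u)c$ is also a state.
\end{definition}

A nonempty proper suffix of $uc$ in $V$ has the form $u'c$, where $u'\in V$ is a proper suffix of $u$. Hence a copy satisfies $\fail(uc)=\fail(u)c$. Fix a set $W\subseteq V$ that contains $\epsilon$ and contains $\fail(z)$ for every copy $z$.

Choose a prime $q=m^{O(1)}$ larger than $m^4$ and than the alphabet size. The fingerprint of a string $x$ is $\varphi(x)=\sum_j(x[j]+1)r^j\bmod q$. Distinct states give distinct polynomials in $r$ of degree below $m$. A random nonzero $r$ therefore makes $\varphi$ injective on $V$ with probability at least $1/2$, and we fix such an $r$.

Every state gets a distinct \emph{handle} in $[0,|V|)$. The states of $W$ get the handles in $[0,|W|)$, through a minimal perfect hash function on their fingerprints. We evaluate this function only on strings already known to be in $W$, so queries make no errors.

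We assume for now a constant-time \emph{transition test}. Its input is a letter $c$, the handle of a state $u$ and, if $u\ne\epsilon$, the handle of $\fail(u)$. It tells whether $uc$ is a state and whether it is in $W$. If $uc\in V\setminus W$, it also returns the handle of $uc$.

\subsection{Replacing failure and report transitions}\label{hops}
\paragraph{Hops.}
Define a forest on $W$: the parent of $z$ is $\fail(z)$ if $z$ is a copy and $\fail(z)$ is not flagged, and otherwise $z$ is a root. Put $\Lambda_1=\lceil\lambda\rceil$ and $\Lambda_2=\lceil\log m\rceil$. For $t=1,2$, let $W_t$ consist of the nodes whose depth in the forest lies in one residue class modulo $\Lambda_t$. We choose the class so that $|W_t|\le|W|/\Lambda_t$. Each non-root $z$ stores one \emph{hop} to a proper ancestor.
\begin{itemize}
\item If $z\in W_2$, the hop leads to the root of its tree, and we store the length of that root as a string.
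\item If $z\in W_1\setminus W_2$, it leads to the nearest ancestor that is a root or in $W_2$. We store the distance, which is below $\Lambda_2$.
\item Otherwise it leads to the nearest ancestor that is a root or in $W_1$. We store the distance, which is below $\Lambda_1$.
\end{itemize}
At most three hops lead from any node to its root. We keep the three kinds in three arrays, accessed by rank on bit vectors indexed by handles. The space is
\[
O\Big(|W|\log\Lambda_1+\frac{|W|}{\Lambda_1}\log\Lambda_2+\frac{|W|}{\Lambda_2}\log m+\log m\Big)=O(|W|\beta+\log m).
\]

\paragraph{The scan.}
Let $X$ be a text over the alphabet of $V$. A position $i\le p$ is \emph{alive} at time $p$ if $X[i..p)$ is a state, which we call the state of $i$. In increasing order, the alive positions have states $u,\fail(u),\fail(\fail(u)),\dots,\epsilon$ for some $u$.

We keep these positions in the list of Lemma~\ref{list}. They differ by at most the length of the longest state, so a circular array maps each of them to its list element. The element of $i$ stores $i$, $\varphi(X[0..i))$ and $r^{-i}$. Since we also maintain $\varphi(X[0..p))$ and $r^{\pm p}$, the fingerprint of the state of $i$ is available in constant time. An element may also hold a recorded handle with the time for which it is valid. We maintain the following invariant.

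\begin{quote}
The state of each alive position is in $W$, or its handle is recorded for the current time.
\end{quote}

Thus the handle of any alive position takes constant time to obtain. To read $c=X[p]$, we start by visiting the first position of the list. A \emph{visit} to a position $i$ with state $u$ runs the transition test. The handle of $\fail(u)$ comes from the next position in the list, which has not yet been updated. There are two outcomes.
\begin{enumerate}
\item If $uc\notin V$, then $i$ \emph{dies}. We delete it and visit the next position.
\item Otherwise $i$ \emph{survives}. We record the handle of $uc$ for time $p+1$, computing it from the fingerprint if $uc\in W$. If $uc$ is in $W$ and has a hop, we follow it. A distance $j$ means that we visit the position $j$ places later, and a length $y$ means that we visit position $p+1-y$. If there is no hop, we visit the next position.
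\end{enumerate}
When the list is exhausted we append position $p+1$.

To see that this is correct, suppose the hop from $uc$ climbs $j$ edges of the forest. By induction, its $t$-th ancestor is $\fail^t(u)c$ for $t\le j$. So the next $j$ positions all survive, their new states are unflagged and in $W$, and the hop lands on the last of them. Hence skipping preserves the invariant. It also never misses a position that dies or moves to a flagged state.

To bound the time, split the survivors of one step into maximal runs of consecutive list elements. Cut each run again before every position whose new state is flagged, and call the pieces \emph{stretches}. Their number is at most one, plus the number of deaths, plus the number of moves to flagged states.

If two consecutive positions survive, the new state $z$ of the first is a copy, and the new state of the second is $\fail(z)\in W$. So from the second position of a stretch onwards, the new states form an upward path in the forest. This path ends at a root, because the new state of the last position is not a copy or has a flagged failure target. A stretch therefore receives at most five visits: its first two positions and the targets of three hops. Each position dies at most once, so we have proved the following.

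\begin{lemma}\label{scan}
Given a transition test, $O(|W|\beta)+m^{1-\Omega(1)}$ further bits suffice to scan any text $X$ in time $O(|X|+F)$, where $F$ is the number of occurrences of flagged states in $X$. In each step every position is visited at most once, and every position that dies or moves to a flagged state is visited.
\end{lemma}

\subsection{Next transitions for small alphabets}\label{small}
Suppose $\log\sigma\le\sqrt\lambda$, so that $\sigma^{2L}\le(\log m)^{1/5}$.

A state of $P$ is a \emph{landmark} if it is $\epsilon$, or if its length is a multiple of $L$ and it has a descendant $L$ levels below it. Charge each nonempty landmark to the $L$ states on a path to such a descendant. These paths are disjoint, so there are at most $1+m/L$ landmarks.

Read as strings of $L$-letter blocks, the landmarks form a prefix-closed set. We apply Sections~\ref{states} and~\ref{hops} with $V=W$ equal to this set. A landmark $ux$ with $|x|=L$ is flagged if $ux'\in S$ for some proper prefix $x'$ of $x$, possibly empty. The cost in Lemma~\ref{scan} is $O(m\beta/L)$ bits.

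The \emph{region} of a landmark $u$ is the set of states whose longest landmark prefix is $u$. Its \emph{exits} are the landmarks $ux$ with $|x|=L$. A member of the region extends $u$ by fewer than $2L$ letters, since otherwise it would have a longer landmark prefix.

We describe a region by two bits for each string $x$ of length below $2L$. They tell whether $ux$ is a terminal member, a nonterminal member, an exit, or none of these. A description has at most $2\sigma^{2L}\le\sqrt{\log m}$ bits. We store the descriptions in handle order by Lemma~\ref{seq}, as one group, weighted by their numbers of terminal members. The transition test is a table lookup on a description and a block.

To bound the space, generate a random region as follows. Draw the type of its root from $\pi$ and recurse on the children, except that a child at depth exactly $L$ is declared an exit with probability $1/L$ and is then not expanded. Let $\mu$ give the probability of each description. It is a subdistribution, because different descriptions are different outcomes.

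Sum $\log(1/\mu)$ over the regions of $P$. Every state is a member of exactly one region, so the types contribute $E$. The exits contribute at most $(m/L)\log L$. The decisions not to make an exit contribute at most $m\log(L/(L-1))=O(m/L)$.

\begin{lemma}\label{smalllemma}
If $\log\sigma\le\sqrt\lambda$, the regions and the structures for scanning the landmarks take $E+O(m\beta/L)$ bits.
\end{lemma}

\subsection{Next transitions for large alphabets: many copies}\label{many}
Now suppose $\log\sigma>\sqrt\lambda$, so that $\sigma>D^{10}$. Here and in Section~\ref{few} we take $V=P$ and flag the terminal states.

Call a state \emph{wide} if it has more than $D$ children, and let $h$ be the number of edges leaving wide states. Call a copy $uc$ \emph{cheap} if neither $u$ nor $\fail(u)$ is wide, and let $Q$ be the number of cheap copies. The representation in this subsection is intended for large $h+Q$.

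We take $W=P$, which costs $O(m\beta)$ bits in Lemma~\ref{scan}. The transition test then only has to decide whether an edge exists. Two bit vectors with rank mark the terminal states and the wide states.

The \emph{parity} of a state is the parity of the number of applications of $\fail$ that take it to $\epsilon$. For one of the two parities, at least $Q/2$ cheap copies $uc$ have $u$ of that parity. Call the edges $(u,c)$ of these copies \emph{implicit}, and let $Q'\ge Q/2$ be their number. If $(u,c)$ is implicit, then the edge $(\fail(u),c)$ exists and leaves a state that is not wide. It is not implicit, since $\fail(u)$ has the other parity.

We store three indexable dictionaries, with pairs ordered lexicographically and states represented by their handles.
\begin{enumerate}
\item The first holds the edges of wide states, as pairs (rank among wide states, letter). There are at most $h/D$ wide states, so it takes $h(\log\sigma-L)+O(m)$ bits.
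\item The second holds all other edges $(u,c)$ that are not implicit. It has $e=m-1-h-Q'$ keys and takes $e\log(m\sigma/e)+O(m)=e\log\sigma+O(m)$ bits.
\item The third holds $(u,t\bmod D)$ for each implicit edge $(u,c)$, where $t$ is the rank of $(\fail(u),c)$ in the second dictionary. It takes $Q'L+O(m)$ bits.
\end{enumerate}

If $u$ is wide, we test $(u,c)$ in the first dictionary. Otherwise we look for it in the second. If it is absent and $u\neq\epsilon$, we look up $(\fail(u),c)$ in the second dictionary. We accept if that pair is present with a rank $t$ such that $(u,t\bmod D)$ is in the third dictionary. This is correct because $\fail(u)$ has at most $D$ keys in the second dictionary and their ranks are consecutive, so $t\bmod D$ determines the letter.

The total space is
\[
(m-1)\log\sigma-hL-Q'(\log\sigma-L)+O(m\beta).
\]
Since $\log\sigma\ge10L$ and $Q'\ge Q/2$, we obtain the following.

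\begin{lemma}\label{manylemma}
There is a constant $C$ such that, if $\log\sigma>\sqrt\lambda$, the structures above take at most $(m-1)\log\sigma-(h+Q)L+Cm\beta$ bits.
\end{lemma}

\subsection{Next transitions for large alphabets: few copies}\label{few}
The remaining case is $\log\sigma>\sqrt\lambda$ and $h+Q<Cm\beta/L$. Here $W$ can be small, but the trie has to be stored with $o(1)$ wasted bits per state.

\paragraph{Splitting the letters.}
Let $R$ be the largest power of two not exceeding $\sigma/D^3$, and let $B=\lceil\sigma/R\rceil$. Then $D^3\le B\le2D^3$ and $\sigma\le BR<\sigma+R$. For $a,a'$ uniform in $[0,q)$, define
\[
\lo(c)=c\bmod R,\qquad
\hi(c)=\big(\lfloor c/R\rfloor+((a\cdot\lo(c)+a')\bmod q)\big)\bmod B .
\]
Two letters with the same low part have different high parts, so $(\hi(c),\lo(c))$ determines $c$. Two letters with different low parts have the same high part with probability at most $2/B$, by pairwise independence.

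A state is \emph{regular} if it is not wide and its outgoing letters have distinct high parts. A state that is not wide is irregular with probability at most $D^2/B\le1/D$. By Markov's inequality, with probability at least $1/2$ at most $2m/D$ edges leave such irregular states. We fix $a,a'$ with this property. Then there are $O(m/D)$ irregular states in all, and $e\le h+2m/D=O(m\beta/L)$ edges leave them.

\paragraph{Handles.}
Let $W$ consist of $\epsilon$, the children of irregular states, and the states $\fail(z)$ for cheap copies $z$, together with $\fail(z)$ for all other copies $z$. If a copy $z$ is not cheap, then $z$ or $\fail(z)$ is a child of a wide state. Hence
\[
|W|\le1+e+Q+2h=O(m\beta/L),
\]
and Lemma~\ref{scan} costs $O(m\beta^2/L)$ bits.

The other handles are assigned by a breadth-first search whose queue initially holds $W$ in handle order. When a regular state is processed, its children outside $W$ receive the next free handles in order of high part, and join the queue. Every state outside $W$ has a regular parent, so all states are reached.

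Number the edges of regular states by the handle of the parent, and then by high part. A bit vector marks those that lead into $W$. If edge number $x$ is unmarked, its target has handle $|W|$ plus the number of zeros before $x$. By Lemma~\ref{dict} this vector takes $O((m\beta/L)\log L)=O(m\beta^2/L)$ bits.

\paragraph{Symbols.}
A regular state with terminal bit $b$ has the symbol $(b,Y)$, where $Y$ is the set of high parts of its outgoing letters. An irregular state has $j\ge2$ children. Its \emph{class} is $t=\lceil\log j\rceil$ and its symbol is $(b,t)$. Symbols have $O(DL+\lambda)\le\sqrt{\log m}$ bits.

We store the symbols in handle order by Lemma~\ref{seq}, as one group. The two weight functions are $b$ and $|Y|$, the latter being zero for irregular states. A plain array holds the low parts of the edges of regular states, in $\log R$ bits each.

To test a letter $c$ at a regular state, we first check that $\hi(c)\in Y$. A prefix sum and the rank of $\hi(c)$ in $Y$ then give the edge number, and we compare the stored low part with $\lo(c)$.

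For the analysis use the subdistribution
\[
\mu(b,Y)=\Big(1-\frac1D\Big)\frac{m_{b,|Y|}}{m\binom B{|Y|}},\qquad
\mu(b,t)=\frac1{2D\lceil\log\sigma\rceil}.
\]
For $j\le D$ we have
\[
\binom BjR^j\le\binom{BR}j\le\binom\sigma j\Big(1+\frac R{\sigma-D}\Big)^j\le\binom\sigma j\Big(1+\frac2{D^3}\Big)^j .
\]
So the symbol and the low parts of a regular state $u$ together cost at most $\log(1/\pi(\type(u)))+O(1/D)$ bits. The symbols of irregular states cost $O(\lambda)$ bits each, or $O(m\lambda/D)$ in total.

\paragraph{Irregular states.}
All their children are in $W$, so a membership test is enough. One indexable dictionary holds the pairs (class, handle) of the irregular states, in $O(m\lambda/D)$ bits. With a table of the first rank of each class, it gives the rank of a state within its class.

For each class $t$, another dictionary holds the edges as pairs (rank within the class, letter). Each state of the class has more than $2^{t-1}$ edges, so this dictionary takes $\log(\sigma/2^{t-1})+O(1)$ bits per edge, plus $O(\log m)$. A state $u$ with $j\le2^t$ children is thus charged at most
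\[
j\log(\sigma/j)+O(j)\le\log\binom\sigma j+O(j)\le\log\frac1{\pi(\type(u))}+O(j)
\]
bits. The terms $O(j)$ sum to $O(e)$, and there are $O(\log m)$ classes. Adding all the parts gives the following.

\begin{lemma}\label{fewlemma}
If $\log\sigma>\sqrt\lambda$ and $h+Q<Cm\beta/L$, the structures above take $E+O(m\beta^2/L)$ bits.
\end{lemma}

\subsection{Putting things together}
If $\log\sigma\le\sqrt\lambda$ we use Lemma~\ref{smalllemma}. Otherwise, if $h+Q\ge Cm\beta/L$, we use Lemma~\ref{manylemma}, which then gives at most $(m-1)\log\sigma$ bits. In the remaining case we use Lemma~\ref{fewlemma}. Parts 1 and 2 of Lemma~\ref{count} bound all three results.

\begin{lemma}\label{space}
The index takes $\log N+O(m\beta^2/L)$ bits.
\end{lemma}

\subsection{Queries}\label{queries}
\paragraph{Large alphabets.}
We scan $T$ once. When a visit moves position $i$ to a terminal state on reading $T[p]$, we report an occurrence from $i$ to $p$. Its identifier is the number of terminal states with a smaller handle, obtained by a rank query or a prefix sum. Here $F=\occ$, so Lemma~\ref{scan} gives time $O(|T|+\occ)$.

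\paragraph{Small alphabets.}
Pad $T$ virtually with a new letter and run $L$ scans of the landmarks, each initialized on first use. For $x=0,1,\dots,|T|$, feed the block $T[x..x+L)$ to scan number $x\bmod L$. The window $T[x..x+2L)$ is kept in one word. Position $i$ of scan $j$ stands for the text position $s=j+iL$.

Suppose a visit finds position $s$ at the landmark $u=T[s..x)$. A table lookup on the description of $u$ and the window lists the terminal members of the region of $u$ that are prefixes of $T[s..]$. We report each of them. Its identifier is its rank among the terminal members of the region, plus the total weight of the earlier regions.

Consider an occurrence of a pattern $v$ at $s$. Let $u$ be the longest landmark prefix of $v$, and let $x=s+|u|\le|T|$. Position $s$ is alive with state $u$ when the block at $x$ is read. If $z=uT[x..x+L)$ is not a landmark, the position dies. If it is a landmark, then $v$ is a proper prefix of $z$ by the choice of $u$, so $z$ is flagged. In both cases the position is visited and the occurrence is reported. It is reported only once, because $v$ lies in only one region.

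Conversely, distinct moves to flagged landmarks yield distinct occurrences. So the values of $F$ over all scans sum to at most $\occ$. The scans read $|T|+1$ blocks in total.

\begin{lemma}\label{time}
A query takes $O(|T|+\occ)$ time in the worst case.
\end{lemma}

\paragraph{Working memory.}
The lists and circular arrays use $O(\min\{|T|,\ell\}+\log^2m)$ words in total. For long patterns this can be reduced. If no state has more than $\kappa$ suffixes in $P$, then each list has $O(\kappa)$ elements. Cut the circular arrays into pages of $\lceil\log^2m\rceil$ cells, and keep a page allocated only while it contains an alive position. Pages need no initialization, so the time is unchanged. The memory becomes $O(L\kappa\log^2m+\ell/\log^2m)$ words, which is $o(m)$ bits whenever $\kappa\le m/\log^4m$.

\subsection{Construction}
With hashing, the algorithm of \cite{AC} builds the trie and its failure transitions in expected time $O(n)$. The same holds for the trie of landmarks. Traversals of these tries give the copies, the parities, $h$, $Q$, the regions and the hops in time $O(m)$.

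The prime $q$ is found in expected polylogarithmic time. A random choice of $r$, or of $(a,a')$, is checked in time $O(m)$ and succeeds with probability at least $1/2$. All keys are below $m^{O(1)}$ and are radix sorted together in time $O(m)$. Lemmas~\ref{dict} and~\ref{seq} then build the components in expected time $O(m)$, and the lookup tables take time $o(m)$.

Finally, two different dictionaries give different answers when the text is a pattern belonging to just one of them. They must therefore have different indexes. Together with Lemmas~\ref{space} and~\ref{time}, this proves our main result.

\begin{theorem}\label{main}
Let $S$ be a set of $d$ nonempty strings of total length $n$ whose Aho-Corasick automaton has $m$ states, over an alphabet of size $2\le\sigma\le m^{O(1)}$. There is an index for $S$ of
\[
\log N(m,d,\sigma)+O\Big(\frac{m(\log\log\log m)^2}{\sqrt{\log\log m}}\Big)
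\]
bits that reports the start, end and identifier of all $\occ$ occurrences in a text $T$ in worst-case time $O(|T|+\occ)$. It is built in expected time $O(n)$. Any index, whatever its query time, needs at least $\lfloor\log N(m,d,\sigma)\rfloor$ bits for some dictionary with these parameters.
\end{theorem}

\section{Compressed representation}\label{comp}
The \emph{$k$-context} of a state is the string of its last $k$ letters, or the whole state if it is shorter. Let $\pi_\rho$ be the empirical distribution of types among the states with $k$-context $\rho$. Writing $\rho(u)$ for the $k$-context of $u$, define
\[
mH_k^{\type}=\sum_{u\in P}\log\frac1{\pi_{\rho(u)}(\type(u))}.
\]
This measure covers the labels, the shape and the terminal states together.

\begin{theorem}\label{compressed}
Fix $0<\alpha<1$ and suppose $\log\sigma\le\sqrt{\log\log m}$. For every $d$ there is an index with the query and construction times of Theorem~\ref{main} that takes $mH_k^{\type}+o(m)$ bits, simultaneously for all $k\le\alpha\log_\sigma m$.
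\end{theorem}

\begin{proof}
Let $K=\lfloor\alpha\log_\sigma m\rfloor$. In Section~\ref{small}, group the landmarks by $K$-context, which gives at most $2\sigma^K\le2m^\alpha$ groups. Order each group by its own minimal perfect hash function on fingerprints, and store the descriptions by Lemma~\ref{seq} with these groups. The new hash functions and a table from contexts to groups take $O(m/L+m^\alpha\log m)$ bits.

At a visit we know the length and the fingerprint of the landmark $u=T[s..x)$. Its context is obtained from the last $K$ letters before $x$, which we maintain as a base-$\sigma$ number. So its description is still found in constant time, both for the transition test and for reporting.

Fix $k\le K$. The $K$-context of $u$ and a string $y$ determine the $k$-context of $uy$. For each group we can therefore run the random process of Section~\ref{small}, drawing each type from the distribution $\pi_\rho$ of its $k$-context (arbitrary if $\rho$ does not occur). This defines a subdistribution for the group. The types now contribute $mH_k^{\type}$, and all other terms remain $O(m\beta/L)$. The representation does not depend on $k$.
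\end{proof}

By Gibbs' inequality, replacing each $\pi_\rho$ by any subdistribution gives an upper bound on $mH_k^{\type}$. Using $\pi$ gives $mH_k^{\type}\le E$. Alternatively, let $\theta_\rho$ be the empirical distribution of the letters on edges leaving states with context $\rho$. Use $\nu(b,|A|)\prod_{c\in A}\theta_\rho(c)$, with $\nu$ as in the proof of Lemma~\ref{count}. This gives
\[
mH_k^{\type}\le mH_k+O(d\log(2m/d)),
\]
where $H_k$ is the label entropy of \cite{KS}. For these alphabets, Theorem~\ref{compressed} thus also removes the term $(1.443+\varepsilon)m$ from their bound.

\section{Concluding remarks}\label{concl}
Theorem~\ref{main} determines the worst-case size of a linear-time dictionary matching index up to $o(m)$ bits. The result is asymptotic: the redundancy per state decreases very slowly, and we do not know its best possible rate.

We have not obtained $o(m)$ bits of working memory for dictionaries with failure chains longer than $m/\log^4m$. Unlike \cite{B}, we also give no fast way to spell out a pattern from its identifier. Finally, Theorem~\ref{compressed} is proved only for small alphabets. For compressible dictionaries over large alphabets, the bounds of \cite{KS,CT} can still be smaller than ours.

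\appendix
\section{Proofs for the basic components}\label{app}

\paragraph{Proof of Lemma~\ref{seq}.}
Cut each group into blocks of $s=\lfloor(1-\alpha)\sqrt{\log m}/2\rfloor$ symbols, and store an incomplete last block verbatim. Within a group, order the distinct full blocks by decreasing frequency. Code the $i$-th of them by the binary expansion of $i$ without its leading one.

This block has relative frequency at most $1/i$, so the total code length is at most the empirical entropy of the group's sequence of blocks. By Gibbs' inequality, that is at most the cost of the blocks under the product of $s$ copies of $\mu_g$.

A block has at most $\frac{1-\alpha}2\log m$ bits, so the decoding tables of all groups take $O(m^{(1+\alpha)/2}\log m)$ bits. We store code offsets and weight sums absolutely at the start of each group and once every $\lceil\log m\rceil$ blocks. For every other block we store them relatively, in $O(\lambda)$ bits. This adds $O(m\lambda/s)$ bits. Sums inside a block come from a lookup table. Counting and sorting the blocks takes linear time. \qed

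\paragraph{Proof of Lemma~\ref{list}.}
Let $s=\lfloor(\log m)/2\rfloor$. Divide the list into linked blocks, each an array of $s$ slots with a bit mask of the occupied ones. Every element knows its block and slot. We keep at least $s/4$ elements in every block except the last. A jump then crosses $O(1)$ blocks, each handled by table lookup on its mask.

A deletion clears one bit. If the block becomes too small, we merge it with its successor. The result is rewritten as one block, or as two halves if it has more than $s$ elements. An append uses the next unused slot of the last block. If there is none, we compact that block, and open a new one if it holds at least $s/2$ elements.

Each merge or compaction costs $O(s)$. A block other than the last has at least $s/2-2$ elements when it is rewritten or closed, so it suffers $\Omega(s)$ deletions before it triggers a merge. Each compaction is preceded by $\Omega(s)$ appends or by a merge since the previous compaction. The amortized cost is therefore constant. \qed

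\paragraph{Proof of Lemma~\ref{count}.}
\emph{Part 1.} The number of sequences of $m$ types with the counts $m_{b,j}$ is
\[
M=\frac{m!}{\prod_{b,j}m_{b,j}!}\prod_{b,j}\binom\sigma j^{m_{b,j}}.
\]
The degrees sum to $m-1$, so only $O(\sqrt m)$ of the counts are nonzero. Stirling's formula gives $\log M\ge E-O(\sqrt m\log m)$.

By the cycle lemma \cite{DM}, each such sequence has exactly one rotation that lists the types of a trie in preorder. This yields $M/m$ distinct tries, each with $m$ states and $d$ terminal states, and with all leaves terminal. If the root is terminal, move its mark to the first nonterminal state in preorder, which exists because $d<m$. Each resulting dictionary arises at most $d+1\le m$ times. Hence $N\ge M/m^2$.

\emph{Part 2.} Take any string of length $m-1$ together with its $d-1$ shortest nonempty prefixes. This gives $\sigma^{m-1}$ different dictionaries.

\emph{Part 3.} A dictionary is determined by its preorder sequence of types. The type $(0,\emptyset)$ does not occur, and the degrees sum to $m-1$. So for $0<x\le1$,
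\[
N\le x^{-m}\big(2(1+x)^\sigma-1\big)^m .
\]
Taking $x=3/(4\sigma)$ gives $N\le(4.313\sigma)^m<(2^{2.11}\sigma)^m$. For $\sigma=4$, taking $x=1/4$ gives $N\le15.54^m<2^{3.96m}$.

For the last bound put $\delta=d/(2m)$. Define a subdistribution by $\nu(0,1)=1-\delta$ and $\nu(b,j)=\delta2^{-j-2}$ for all other pairs. At most $2d$ states are terminal or branching, and their degrees sum to at most $3d$. Therefore
\[
\sum_{b,j}m_{b,j}\log\frac1{\nu(b,j)}=O(d\log(2m/d)).
\]
Give the type $(b,A)$ the weight $\nu(b,|A|)\sigma^{-|A|}$. These weights form a subdistribution on types. Under its $m$-fold product, the preorder sequence of every dictionary has weight at least $\sigma^{-(m-1)}2^{-O(d\log(2m/d))}$. The weights of all $N$ dictionaries sum to at most $1$, and the bound follows. \qed

\end{document}
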